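\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ann}{\operatorname{Ann}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\Large\bf Products of compact complex manifolds\\[2mm] which are diffeomorphic to LCK manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
{\bf Abstract.}
A product of two compact complex manifolds of positive dimension carries no strict LCK (locally conformally K\"ahler) metric. Ornea, Verbitsky and Vuletescu also asked whether the underlying smooth manifold can be LCK for a different complex structure. We show that it can, and that every projective manifold occurs as a factor. If $Y$ is projective of dimension $d$, then the product of $Y$ with a Hopf manifold of dimension $k$ is diffeomorphic to a Vaisman manifold if and only if $k>d$. The same holds for all compact K\"ahler manifolds of dimension at most 3. In dimension 4, there is a compact K\"ahler manifold which is not a factor of any LCK manifold with potential, even up to homotopy.

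\medskip
{\bf Keywords:} LCK manifold, product manifold, Vaisman manifold, Sasakian manifold, ample vector bundle.

{\bf 2020 Mathematics Subject Classification:} 53C55, 53C25, 32J27.
\end{quote}

\tableofcontents

\section{Introduction}

A Hermitian manifold $(M,I,\omega)$ is {\bf locally conformally K\"ahler} (LCK) when $d\omega=\theta\wedge\omega$ for a closed 1-form $\theta$, {\bf the Lee form}. The structure is {\bf strict} when $\theta$ is not exact. The basic example is the classical Hopf manifold
\[
H_k:=(\C^k\setminus 0)/\langle z\mapsto 2z\rangle\cong S^{2k-1}\times S^1 .
\]
For $k\geq 2$, the manifold $H_k$ is {\bf Vaisman}, meaning that its Lee form is parallel and non-zero, and so are its complex submanifolds of dimension at least 2. Vaisman manifolds belong to the larger class of LCK manifolds with potential. The general reference is \cite{OVbook}, and the facts we need are collected in Section \ref{sec:prelim}.

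Two questions about products are raised in \cite{OVV}. The first one is whether a product of two compact complex manifolds of positive dimension can have a strict LCK metric. After the partial results of \cite{Ts,OPV,Is}, the paper \cite{OVV} excluded the products with a factor in one of three classes: manifolds with potential, manifolds of Inoue type, and manifolds with a rational curve. The general case has since been settled by Stanciu \cite{St}: no such metric exists.

The second question, attributed in \cite{OVV} to \cite[Question 47.6]{OVbook}, allows the complex structure to change. It asks whether the smooth manifold underlying a product can carry an LCK structure at all. The non-existence results above say nothing about this, because they all use the fact that the factors are complex submanifolds.

In this paper we give an affirmative answer. We also find, for every projective manifold, the exact range of dimensions in which a second factor makes the product LCK with potential.

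\begin{theorem}\label{thm:main}
Let $Y$ be a projective manifold of dimension $d\geq 1$, and let $k\geq 1$. The following are equivalent.
\begin{description}
\item[(i)] $k>d$.
\item[(ii)] $Y\times H_k$ is diffeomorphic to a complex submanifold of a classical Hopf manifold, and in particular to a Vaisman manifold.
\item[(iii)] For some compact complex manifold $X$ of dimension $k$, the product $Y\times X$ is homotopy equivalent to a compact LCK manifold with potential.
\end{description}
When these conditions hold, $Y\times H_k$ has infinitely many Vaisman structures which are pairwise not deformation equivalent.
\end{theorem}

It follows that $Y\times S^{2k-1}$ is Sasakian if and only if $k>d$ (Corollary \ref{cor:sasaki}). The new complex structure can even be homotopic to the product one (Example \ref{ex:homotopic}). Hence Stanciu's theorem cannot be explained by any invariant of the homotopy class of the almost complex structure.

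Projectivity matters in Theorem \ref{thm:main}, but only from dimension 4 on.

\begin{theorem}\label{thm:kahler}
Theorem \ref{thm:main} holds for all compact K\"ahler manifolds $Y$ of dimension $1\leq d\leq 3$. There is a compact K\"ahler fourfold $Y$ such that no product $Y\times X$, with $X$ a closed manifold, is homotopy equivalent to a compact LCK manifold with potential.
\end{theorem}

For curves the existence statement is known. Sasakian structures on $\Sigma_g\times S^3$ were studied by Boyer and T{\o}nnesen-Friedman \cite{BT}, and Yamazaki's fibre join \cite{Ya} treats the sphere bundles of sums of positive line bundles. This does not extend to $d\geq 2$: a sum of ample line bundles $L_i$ has first Pontryagin class $\sum c_1(L_i)^2\neq 0$, so it is never trivial as a real bundle. We use quotients of such sums instead, and show that every algebraic vector bundle of rank $k>d$ is isomorphic, as a real bundle, to an ample one (Theorem \ref{thm:ample}). The bound $k>d$ comes from a vanishing of cup products, of the type found by Bungart \cite{Bu} for strictly pseudoconvex boundaries. The fourfold in Theorem \ref{thm:kahler} is Voisin's \cite{Vo}, and we adapt her argument to the cohomology of a Vaisman manifold.

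The scope of the negative statements is limited. They are proved for LCK structures with potential, not for arbitrary strict LCK structures. We also do not decide whether the three classes of \cite{OVV} exhaust the compact LCK manifolds.

\section{Preliminaries}\label{sec:prelim}

All manifolds are connected. The dimension of a complex manifold is its complex dimension. Cohomology has real coefficients unless stated otherwise.

\subsection{Definitions and basic results}

Let $(M,I,\omega,\theta)$ be an LCK manifold of dimension at least 2. On a covering where $\theta=df$, the form $\tilde\omega=e^{-f}\omega$ is K\"ahler, and the deck transformations multiply it by positive constants.

\begin{definition}
A compact LCK manifold is {\bf LCK with potential} if $\tilde\omega=dd^c\psi$ for a positive function $\psi$ which the deck transformations multiply by the same constants as $\tilde\omega$.
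\end{definition}

Such a structure is strict, because a compact manifold has no strictly plurisubharmonic function. Every Vaisman manifold is LCK with potential \cite{OVbook}.

\begin{definition}
A Riemannian manifold $(S,g_S)$ is {\bf Sasakian} if the cone $(S\times\R^{>0},\,dr^2+r^2g_S)$ is equipped with a dilation-invariant complex structure for which it is K\"ahler.
\end{definition}

\begin{remark}\label{rem:cone}
Let $S$ be a compact Sasakian manifold with $\dim_\R S\geq 3$. The quotient of its cone by $r\mapsto 2r$ is $S\times S^1$. The product metric $r^{-2}(dr^2+r^2g_S)$ on it is LCK, with parallel Lee form $-2\,d\log r$. Thus $S\times S^1$ is Vaisman.
\end{remark}

\begin{theorem}[{\cite{Va1}}]\label{thm:vaisman}
A compact complex manifold of dimension at least 2 cannot carry both a K\"ahler metric and a strict LCK metric.
\end{theorem}

On a Vaisman manifold, the vector fields dual to $\theta$ and $\theta^c:=I\theta$ span a holomorphic foliation. The manifold is {\bf quasi-regular} if all leaves are compact. In that case the leaf space $B$ is a projective orbifold, and, up to a non-zero constant, $d\theta^c$ is the pullback of a K\"ahler form $\omega_0$ on $B$.

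\begin{theorem}[{\cite{OV1,OV2}}]\label{thm:deform}
A compact LCK manifold with potential of dimension at least 3 is diffeomorphic to a quasi-regular Vaisman manifold.
\end{theorem}

\subsection{The cohomology of Vaisman manifolds}

Let $\pi:M\to B$ be a compact quasi-regular Vaisman manifold of dimension $n$, with its leaf space $B$ of dimension $n-1$. We use two classical facts (see \cite{Va2,BG,OVbook}).
\begin{description}
\item[(a)] The subalgebra of differential forms generated by $\pi^*\Lambda^*(B)$, $\theta$ and $\theta^c$ computes $H^*(M)$.
\item[(b)] The algebra $H^*(B)$ has a Hodge decomposition and satisfies the hard Lefschetz theorem with respect to $[\omega_0]$. The rational Hodge structure $H^1(B,\Q)$ is polarizable.
\end{description}
Put
\[
P:=H^*(B)\big/[\omega_0]\cdot H^*(B),\qquad R:=P\oplus\theta\wedge P .
\]
Since $\pi^*\omega_0$ is exact, $\pi^*$ induces a homomorphism of graded algebras $R\to H^*(M)$.

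\begin{proposition}\label{prop:R}
In the above setting:
\begin{description}
\item[(i)] The map $R\to H^*(M)$ is injective. It is bijective in degrees $\leq n-1$.
\item[(ii)] $R^j=0$ for $j>n$.
\item[(iii)] There is a continuous action $t\mapsto g_t$ of the circle on $R$ by automorphisms of the graded algebra. It fixes $\theta$, and on $P^1=H^1(B)$ it multiplies $H^{1,0}(B)$ by $e^{\sqrt{-1}\,t}$.
\end{description}
In particular, $b_1(M)=1+b_1(B)$ is odd.
\end{proposition}

\begin{proof}
Consider the complex $C:=\pi^*\Lambda^*(B)\oplus\theta^c\wedge\pi^*\Lambda^*(B)$. Its cohomology fits in the exact sequence
\[
H^{j-2}(B)\stackrel{[\omega_0]}\longrightarrow H^j(B)\longrightarrow H^j(C)\longrightarrow H^{j-1}(B)\stackrel{[\omega_0]}\longrightarrow H^{j+1}(B).
\]
Therefore $P^j$ injects in $H^j(C)$. By hard Lefschetz, the last map is injective for $j\leq n-1$ and the first map is surjective for $j\geq n$. Hence $P^j=H^j(C)$ for $j\leq n-1$, and $P^j=0$ for $j\geq n$. By (a), $H^*(M)=H^*(C)\oplus\theta\wedge H^*(C)$. This gives (i) and (ii).

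Let $g_t$ act on $H^{p,q}(B)$ as $e^{\sqrt{-1}\,(p-q)t}$. This is an automorphism of the real algebra $H^*(B)$ which fixes $[\omega_0]$. It descends to $P$, and we extend it to $R$ by $g_t\theta=\theta$.
\end{proof}

\section{Vector bundles of large rank are ample as real bundles}

For a complex vector bundle $E$, we denote by $E_\R$ the underlying smooth real bundle. The construction below rests on the isomorphism $(L^{-1})_\R\cong L_\R$, valid for every line bundle $L$ because $L^{-1}\cong\bar L$ as smooth complex bundles.

\begin{theorem}\label{thm:ample}
Let $Y$ be a projective manifold of dimension $d$, and $E$ a holomorphic vector bundle on $Y$ of rank $k>d$. Let $L$ be a very ample line bundle such that $E\otimes L$ is globally generated. Then, for every sufficiently large $a$, the bundle $L^{\oplus a}$ has a holomorphic quotient bundle $V$ of rank $k$ with
\[
V_\R\cong E_\R,\qquad c_1(V)=c_1(E)+2a\,c_1(L).
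\]
In particular, $V$ is ample.
\end{theorem}

\begin{proof}
{\bf Step 1:} Let $a>k$ be at least $h^0(E\otimes L)$. A spanning family of $a$ sections of $E\otimes L$ gives an exact sequence of vector bundles
\begin{equation}\label{eq:first}
0\longrightarrow N\longrightarrow (L^{-1})^{\oplus a}\longrightarrow E\longrightarrow 0,
\end{equation}
where $N$ has rank $a-k$. The dual $N^*$ is a quotient of $L^{\oplus a}$. Therefore the bundle $\mathcal H:=N^*\otimes L^{\oplus a}$ of homomorphisms from $N$ to $L^{\oplus a}$ is globally generated.

\medskip
{\bf Step 2:} We claim that a general $\psi\in H^0(Y,\mathcal H)$ is injective on every fibre. The non-injective linear maps $\C^{a-k}\to\C^a$ form a subvariety of codimension $k+1$. For each $y\in Y$ the evaluation $H^0(Y,\mathcal H)\to\mathcal H_y$ is surjective. Hence
\[
\{(y,\psi)\in Y\times H^0(Y,\mathcal H)\ :\ \psi_y \text{ is not injective}\}
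\]
has codimension $k+1>d$, and its projection to $H^0(Y,\mathcal H)$ is not onto. Choosing $\psi$ outside the image, we get an exact sequence of vector bundles
\begin{equation}\label{eq:second}
0\longrightarrow N\stackrel\psi\longrightarrow L^{\oplus a}\longrightarrow V\longrightarrow 0,
\end{equation}
with $V$ of rank $k$. Being a quotient of an ample bundle, $V$ is ample. The formula for $c_1(V)$ follows from \eqref{eq:first} and \eqref{eq:second}.

\medskip
{\bf Step 3:} Both sequences split smoothly, so
\[
V_\R\oplus N_\R\cong (L_\R)^{\oplus a}\cong\big((L^{-1})_\R\big)^{\oplus a}\cong E_\R\oplus N_\R .
\]
Adding a bundle $N'$ with $N_\R\oplus N'$ trivial, we find that $V_\R$ and $E_\R$ are stably isomorphic. Over a finite complex of dimension $m$, stably isomorphic real bundles of rank greater than $m$ are isomorphic (\cite[Chapter 9, \S 1]{Hu}). Here the rank is $2k>2d=\dim_\R Y$, so $V_\R\cong E_\R$.
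\end{proof}

\section{Products of a projective manifold with a large Hopf manifold are Vaisman}

\begin{lemma}\label{lem:cone}
Let $L$ be a very ample line bundle on a projective manifold $Y$, and $W\subset (L^{-1})^{\oplus a}$ a holomorphic subbundle of rank $k\geq 2$. Denote by $W^\circ$ the complement of the zero section in its total space. Then the sphere bundle $S(W)$ is Sasakian, and
\[
M_W:=W^\circ/\langle w\mapsto 2w\rangle\cong S(W)\times S^1
\]
is a complex submanifold of a classical Hopf manifold, Vaisman for the induced metric.
\end{lemma}

\begin{proof}
Embed $Y$ in $\PP(U)$, the space of lines in $U:=H^0(Y,L)^*$, so that $L^{-1}$ is the tautological bundle. The inclusion $W\subset L^{-1}\otimes\C^a$ and the Segre map give closed embeddings
\[
\PP(W)\subset Y\times\PP^{a-1}\subset\PP(U)\times\PP^{a-1}\subset\PP(U\otimes\C^a).
\]
They identify $W^\circ$ with the affine cone over the smooth variety $\PP(W)$, with its vertex removed. Thus $W^\circ$ is a closed complex submanifold of $(U\otimes\C^a)\setminus 0$, invariant under scalar multiplication. The flat K\"ahler metric restricts to the cone metric over $S(W)$, the intersection of $W^\circ$ with the unit sphere. So $S(W)$ is Sasakian. Dividing by $w\mapsto 2w$ and applying Remark \ref{rem:cone}, we obtain the remaining assertions.
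\end{proof}

\begin{theorem}\label{thm:sphere}
Let $Y$ be a projective manifold of dimension $d\geq 1$, and $E$ a holomorphic vector bundle of rank $k>d$. Then $S(E)$ has a Sasakian structure, and $S(E)\times S^1$ is diffeomorphic to a complex submanifold of a classical Hopf manifold.
\end{theorem}

\begin{proof}
Take $V$ as in Theorem \ref{thm:ample}, and apply Lemma \ref{lem:cone} to the subbundle $W:=V^*\subset(L^{-1})^{\oplus a}$. Since $W_\R\cong V_\R\cong E_\R$, the manifolds $S(W)$ and $S(E)$ are diffeomorphic.
\end{proof}

For the trivial bundle, this brings:

\begin{corollary}\label{cor:exist}
Let $Y$ be a projective manifold of dimension $d\geq1$, and $k>d$. Then $Y\times H_k$ is diffeomorphic to infinitely many complex submanifolds of classical Hopf manifolds, pairwise not deformation equivalent.
\end{corollary}

\begin{proof}
Let $E$ be trivial of rank $k$, and let $M_a:=M_W$ be the manifold obtained above for a given large $a$. The projection $p:M_a\to Y$ is holomorphic with fibre $H_k$, and it is smoothly a trivial bundle. So $M_a$ is diffeomorphic to $Y\times H_k$.

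The vertical tangent bundle of $p$ is smoothly isomorphic to $p^*W$ as a complex bundle. Therefore
\[
c_1(M_a)=p^*\big(c_1(Y)-2a\,c_1(L)\big),\qquad c_1(M_a)^d=q(a)\,p^*\mu ,
\]
where $\mu$ is the positive generator of $H^{2d}(Y,\Z)$ and
\[
q(a):=\int_Y\big(c_1(Y)-2a\,c_1(L)\big)^d
\]
is a polynomial of degree $d$ in $a$. The class $p^*\mu$ is indivisible modulo torsion, because $p$ has a smooth section. Hence $|q(a)|$ is the divisibility of $c_1(M_a)^d$ modulo torsion. This number is a deformation invariant, and it tends to infinity with $a$.
\end{proof}

\begin{remark}
The fibres of $p$ are complex submanifolds biholomorphic to $H_k$, just as in the product. What is lost is the second family of complex submanifolds. Indeed, $p$ has no holomorphic section. A submanifold of a Hopf manifold of positive dimension meets the fibres of the projection $H_m\to\PP^{m-1}$ in whole elliptic curves (\cite{OVbook}), and in $M_a$ these curves are contracted by $p$.
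\end{remark}

\begin{example}\label{ex:homotopic}
The manifold $\PP^1\times H_2$ has a Vaisman structure whose complex structure is homotopic, as an almost complex structure, to the product one.

To see this, apply Lemma \ref{lem:cone} to $Y=\PP^1$, $L=\mathcal O(2)$ and $W=\mathcal O(-2)^{\oplus 2}$. The bundle $W_\R$ is trivial, since it has rank 4 and $w_2(W)=0$. Thus $M_W$ is diffeomorphic to $\PP^1\times H_2$. Let $x$ be the positive generator of $H^2(\PP^1\times H_2,\Z)=H^2(\PP^1,\Z)$. Then $c_1(M_W)=-2x$, while the product structure has $c_1=2x$.

Compose the diffeomorphism with the complex conjugation of $\PP^1$ and, if necessary, with a reflection of the circle factor of $H_2$. The two complex structures then have the same orientation and the same first Chern class. On a closed oriented 6-manifold whose $H^2(\,\cdot\,,\Z)$ has no 2-torsion, $c_1$ determines the homotopy class of an almost complex structure. This follows by obstruction theory, because $SO(6)/U(3)=\C P^3$ has $\pi_1=0$, $\pi_2=\Z$ and $\pi_3=\dots=\pi_6=0$ (cf.\ \cite{Wa}).
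\end{example}

\section{Products with a large K\"ahler factor are not LCK with potential}

\begin{theorem}\label{thm:bound}
Let $Y$ be a compact K\"ahler manifold of dimension $d\geq 1$, and $X$ a compact complex manifold of dimension $k\geq1$. If $Y\times X$ is homotopy equivalent to a compact LCK manifold with potential $M$, then $k>d$.
\end{theorem}

\begin{proof}
{\bf Step 1:} The dimension of $M$ is $n=d+k$. If $n=2$, then $X$ and $Y$ are curves and $b_1(M)$ is even. A compact complex surface with even $b_1$ is K\"ahler \cite{BHPV}, which contradicts Theorem \ref{thm:vaisman}. So $n\geq 3$. By Theorem \ref{thm:deform}, we may assume that $M$ is a quasi-regular Vaisman manifold.

\medskip
{\bf Step 2:} Identify $H^*(M)$ with $H^*(Y)\otimes H^*(X)$. Since $b_1(M)$ is odd and $b_1(Y)$ is even, there is a non-zero class $\eta\in H^1(X)$. Let $h\in H^2(Y)$ be a K\"ahler class. By the K\"unneth formula, $h^d\wedge\eta\neq 0$.

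The degrees of $h$ and $\eta$ are at most $n-1$. By Proposition \ref{prop:R}~(i), both classes lie in the subalgebra $R$, and then so does $h^d\wedge\eta$. Proposition \ref{prop:R}~(ii) gives $2d+1\leq n=d+k$, that is, $k>d$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:main}.}
Corollary \ref{cor:exist} gives (i)$\,\Rightarrow\,$(ii) and the last assertion. A submanifold of a Hopf manifold, of dimension at least 2, is LCK with potential, because the potential $|z|^2$ restricts to it. Hence (ii)$\,\Rightarrow\,$(iii), with $X=H_k$. Finally, (iii)$\,\Rightarrow\,$(i) is Theorem \ref{thm:bound}. \qed

\begin{corollary}\label{cor:sasaki}
Let $Y$ be a projective manifold of dimension $d\geq 1$. Then $Y\times S^{2k-1}$ admits a Sasakian structure if and only if $k>d$.
\end{corollary}

\begin{proof}
For $k>d$, apply Theorem \ref{thm:sphere} to the trivial bundle. Conversely, if $Y\times S^{2k-1}$ is Sasakian, then $Y\times H_k$ is diffeomorphic to a Vaisman manifold by Remark \ref{rem:cone}, and Theorem \ref{thm:bound} applies.
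\end{proof}

\section{Products with a Voisin fourfold are not LCK with potential}

We recall the construction of \cite{Vo}. The polynomial $f(x)=x^4+x+1$ has no real roots, and its Galois group is $S_4$. Let $\phi$ be its companion matrix, acting on $\Z^4$. Choose a complex structure on $\R^4$ commuting with $\phi$. Then $T:=\R^4/\Z^4$ is a complex torus of dimension 2 with an endomorphism $\phi$. The four subtori
\[
Z_1=T\times 0,\qquad Z_2=0\times T,\qquad Z_3=\{(z,z)\},\qquad Z_4=\{(z,\phi z)\}
\]
of $T\times T$ meet pairwise transversally, because $f(0)f(1)\neq 0$. Blow up the finitely many intersection points. The proper transforms of the $Z_i$ are then disjoint, and we blow them up too. The resulting compact K\"ahler fourfold $Y$ is {\bf the Voisin fourfold}.

Let $F_p$ and $E_i$ be the classes of the exceptional divisors of the first and of the second step. The blow-up formula gives $H^1(Y)=H^1(T\times T)$ and
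\begin{equation}\label{eq:blowup}
\begin{split}
H^2(Y)&=\Lambda^2H^1(Y)\oplus\bigoplus_p\R F_p\oplus\bigoplus_{i=1}^4\R E_i,\\
H^3(Y)&=\Lambda^3H^1(Y)\oplus\bigoplus_{i=1}^4H^1(Z_i).
\end{split}
\end{equation}
For $v\in H^1(Y)$ one has $F_p\wedge v=0$, and $E_i\wedge v$ is the element $v|_{Z_i}$ of the summand $H^1(Z_i)$. Denote by $K_i\subset H^1(Y)$ the kernel of the restriction to $Z_i$. Writing $H^1(Y)=\{(u,v):u,v\in H^1(T)\}$, we have
\begin{equation}\label{eq:kernels}
K_1=\{u=0\},\quad K_2=\{v=0\},\quad K_3=\{u=-v\},\quad K_4=\{u=-\phi^*v\}.
\end{equation}
These subspaces are 4-dimensional and defined over $\Q$.

\begin{lemma}[{\cite{Vo}}]\label{lem:voisin}
Let $K$ be a 4-dimensional rational Hodge structure of type $(1,0)+(0,1)$. If $K$ has an endomorphism $\Phi$ with characteristic polynomial $f$, then $K$ is not polarizable.
\end{lemma}

\begin{proof}
Let $\lambda_1,\dots,\lambda_4$ be the roots of $f$. The eigenvalues of $\Phi$ on the space $\Lambda^2K^*$ of skew forms are the six products $\lambda_i\lambda_j$, $i<j$.

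These products are distinct. Two products with a common factor clearly differ. Suppose that $\lambda_1\lambda_2=\lambda_3\lambda_4$. Applying the Galois automorphism $(23)$ gives $\lambda_1\lambda_3=\lambda_2\lambda_4$, whence $\lambda_2^2=\lambda_3^2$. By the action of $S_4$, all four roots would then have the same square, which is absurd.

The Galois group permutes the six products transitively, so $\Lambda^2K^*$ has no $\Phi$-invariant rational subspace except $0$ and itself. The rational forms of type $(1,1)$ make up an invariant subspace of dimension at most 4. This subspace is therefore zero, and $K$ has no polarization.
\end{proof}

\begin{theorem}\label{thm:voisin}
Let $Y$ be the Voisin fourfold and $X$ any closed manifold. Then $Y\times X$ is not homotopy equivalent to a compact LCK manifold with potential.
\end{theorem}

\begin{proof}
{\bf Step 1:} Suppose that $Y\times X$ is homotopy equivalent to such a manifold $M$. Then $n:=\dim M\geq 4$, and by Theorem \ref{thm:deform} we may assume that $\pi:M\to B$ is a quasi-regular Vaisman manifold. Identify $H^*(M)$ with $H^*(Y)\otimes H^*(X)$. This identification is defined over $\Q$. By Proposition \ref{prop:R}, the circle $g_t$ acts on $H^1(M)$, $H^2(M)$ and $H^3(M)$, compatibly with the cup product.

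\medskip
{\bf Step 2:} For $e\in H^2(M)$, put $\Ann(e):=\{v\in H^1(M):e\wedge v=0\}$. The K\"unneth formula and \eqref{eq:blowup} define the coefficient $c_i(e)\in\R$ of $E_i$ in $e$. We claim that
\begin{equation}\label{eq:ann}
c_i(e)\neq 0\quad\Longrightarrow\quad\Ann(e)\subset K_i .
\end{equation}
Let $v=v_Y+v_X\in\Ann(e)$, with $v_Y\in H^1(Y)$ and $v_X\in H^1(X)$. The component of $e\wedge v$ in the summand $H^1(Z_i)$ of $H^3(Y)$ is $c_i(e)\,v_Y|_{Z_i}$. Hence $v_Y\in K_i$.

The component of $e\wedge v$ in $E_i\otimes H^1(X)$ is $c_i(e)\,E_i\otimes v_X$. Indeed, the only other contribution to $H^2(Y)\otimes H^1(X)$ is the product of $v_Y$ with the part of $e$ in $H^1(Y)\otimes H^1(X)$, and this lies in $\Lambda^2H^1(Y)\otimes H^1(X)$. Hence $v_X=0$, which proves \eqref{eq:ann}. Since $E_i\wedge K_i=0$, we also obtain $\Ann(E_i)=K_i$.

\medskip
{\bf Step 3:} For small $t$ we have $c_i(g_tE_i)\neq 0$, and so
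\[
g_tK_i=g_t\Ann(E_i)=\Ann(g_tE_i)\subset K_i .
\]
The circle is connected, so each $K_i$ is invariant under all $g_t$.

Now $H^1(M)=\R\theta\oplus\pi^*H^1(B)$. The circle fixes the first summand and rotates the second one. An invariant subspace is the sum of its intersections with the two summands, and its intersection with the second has even dimension. As $\dim K_i=4$, it follows that $K_i\subset\pi^*H^1(B)$. Thus the $K_i$ are rational Hodge substructures of $H^1(B,\Q)$. In particular, they are polarizable.

\medskip
{\bf Step 4:} By \eqref{eq:kernels}, the subspaces $K_3$ and $K_4$ of $K_1\oplus K_2$ are the graphs of two rational isomorphisms $\alpha_3,\alpha_4:K_1\to K_2$. The graphs are invariant under $g_t$, so $\alpha_3$ and $\alpha_4$ are morphisms of Hodge structures. Under the identification $K_1\cong H^1(T)$ of vector spaces, $\alpha_3^{-1}\alpha_4=\phi^*$. Hence the polarizable Hodge structure $K_1$ has an endomorphism with characteristic polynomial $f$. This contradicts Lemma \ref{lem:voisin}.
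\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:kahler}.}
A compact K\"ahler manifold of dimension at most 3 has a projective deformation. For surfaces this is due to Kodaira \cite{Ko}, and for threefolds to Lin \cite{Li}. Such a manifold is therefore diffeomorphic to a projective one, and the statement of Theorem \ref{thm:main} depends only on the diffeomorphism type of $Y$. The second assertion is Theorem \ref{thm:voisin}. \qed

\end{document}
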